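\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the blow-up threshold on manifolds]{A short proof of the spectral blow-up threshold\\ for reaction-diffusion equations\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grillo, Meglioli and Punzo proved that all nontrivial nonnegative solutions of $u_t=\Delta u+f(u)$ on a stochastically complete manifold blow up in finite time, provided $f$ dominates a convex function $h$ such that $h(0)=0$, $1/h$ is integrable at infinity, and $h'(0)$ exceeds the bottom of the spectrum of $-\Delta$. We derive this theorem from one integration by parts against a fixed, compactly supported function. The estimate involves no heat kernel, no eigenfunction, no Jensen inequality and no comparison with an ordinary differential equation. It also applies to nonlinearities that have no such convex minorant. A brief proof of the companion result, global existence for small data, is included.
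\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with nonnegative solutions of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u+f(u) & \text{in } M\times(0,T),\\
u=u_0 & \text{in } M\times\{0\}.
\end{cases}
\end{equation}
Throughout, $M$ is a connected Riemannian manifold without boundary, $\Delta$ and $\mu$ are its Laplace--Beltrami operator and its volume measure, $f:[0,+\infty)\to[0,+\infty)$ is locally Lipschitz, and $u_0\ge0$ is bounded and continuous. We write $\lambda_1(M)$ for the bottom of the $L^2$ spectrum of $-\Delta$.

When $M=\mathbb R^N$ and $f(u)=u^p$ with $p>1$, nontrivial global solutions exist exactly for $p>1+2/N$; see \cite{F} and, for the critical exponent, \cite{H,KST}. On the hyperbolic space they exist for every $p>1$, by \cite{BPT}. Grillo, Meglioli and Punzo \cite{GMP} showed that, when $\lambda_1(M)>0$, a dichotomy reappears if one looks at the slope of $f$ at the origin. In their simplest form, the results of \cite{GMP} say that on a complete, noncompact, stochastically complete manifold:
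\begin{itemize}
\item if $f$ is convex, $f(0)=0$, $1/f$ is integrable at infinity and $f'(0)>\lambda_1(M)$, then \emph{every nontrivial solution blows up in finite time};
\item if $f(s)\le\lambda_1(M)s$ for small $s$ and a Faber--Krahn inequality holds, then \emph{small data yield bounded global solutions}.
\end{itemize}

Most of the work in \cite{GMP} goes into the first statement. There the solution is averaged against the backward heat kernel, and Jensen's inequality gives a nonlinear differential inequality for the average. Integrating it, one finds that global existence forces $e^{t\Delta}u_0$ to decay at least like $e^{-f'(0)t}$. This contradicts the theorem of Chavel and Karp \cite{CK} on the large time behaviour of the heat kernel. The same scheme is followed on graphs in \cite{GMP2}. Its nonlinear part appears as an abstract criterion for sub-Markovian semigroups in the work of Lenz, Schmidt and Zimmermann \cite{LSZ}, and in the recent papers \cite{CFL,MP}. These criteria do not need stochastic completeness. They still rest on Jensen's inequality, and they reach the threshold $\lambda_1(M)$ only in combination with a large time lower bound for the semigroup.

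\medskip

Our purpose is to give a proof with none of these steps. For smooth $f$ as in the first statement, it runs as follows. Choose $\psi\in C_c^\infty(M)$ with $\int\psi^2\,d\mu=1$ and $\int|\nabla\psi|^2\,d\mu<f'(0)$. Multiply the equation by $\psi^2/f(u)$, integrate by parts and complete a square. The outcome is
\[
\frac{d}{dt}\int_M\psi^2\left(\int_{u}^{+\infty}\frac{ds}{f(s)}\right)d\mu\;\le\;\frac1{f'(0)}\int_M|\nabla\psi|^2\,d\mu-1 .
\]
The right-hand side is a negative constant and the quantity being differentiated is positive, so $T$ is finite. All that is used about $M$ is the variational formula for $\lambda_1(M)$ and the strong maximum principle, which gives $u>0$.

\medskip

The ingredients are known. The pointwise inequality obtained by completing the square is the nonlinear Picone inequality of Tyagi \cite{T}, introduced for elliptic problems. The multiplier $\psi^2/u$ is a classical tool for linear parabolic equations. Cabr\'e and Martel \cite{CM} used it to derive nonexistence of positive solutions from a spectral condition, and theirs is the closest argument we know of. Composing a solution with a primitive of $1/f$ is also a familiar device in blow-up theory, see e.g. \cite{BCMR}. Our contribution is the observation that together these ideas give the sharp theorem of \cite{GMP} at once; we have not found it in the literature.

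One may also compare with Kaplan's method \cite{K}. As explained in \cite{GMP}, a positive solution of $\Delta\phi+\lambda_1(M)\phi=0$ on the whole of $M$ is not a suitable weight for it. One can get around this by using the first Dirichlet eigenfunction of a large smooth domain $D$ with $\lambda_1(D)<f'(0)$. That route calls for a smooth exhaustion of $M$ and convergence of its eigenvalues, for existence, positivity and boundary regularity of the eigenfunction, and then again for Jensen's inequality and a nonlinear differential inequality. In our argument $\psi$ need not solve any equation, and convexity plays no essential role.

For the global existence statement we claim no new idea. We keep the barrier of \cite{GMP} and iterate below it in the manner of Weissler \cite{W} (see also \cite{CFL}). This replaces the approximating Dirichlet problems and the compactness argument of \cite{GMP} by a one-line induction.

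\medskip

Section \ref{prel} recalls the standard facts we rely on, and Section \ref{statements} gives the precise statements. Blow-up is proved in Section \ref{blowup} and global existence in Section \ref{existence}. In Section \ref{nonconvex} we remove the convexity assumption.

\section{Preliminaries}\label{prel}

\subsection{Spectrum and heat semigroup on $M$}
Our reference for the linear theory is \cite{Gr}. The bottom of the spectrum is given by
\begin{equation}\label{ray}
\lambda_1(M)=\inf\left\{\int_M|\nabla\psi|^2\,d\mu\;:\;\psi\in C_c^\infty(M),\ \int_M\psi^2\,d\mu=1\right\}.
\end{equation}
The heat semigroup $e^{t\Delta}$, with kernel $p(x,y,t)$, preserves positivity and is a contraction on $L^\infty(M)$. The manifold is \emph{stochastically complete} if $e^{t\Delta}1=1$. Equivalently, bounded solutions of the heat equation are determined by their initial values \cite[Chapter 8]{Gr}.

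The rest of this subsection is needed only for global existence. With $N=\dim M$, the \emph{Faber--Krahn inequality} asks that, for some $c>0$, the first Dirichlet eigenvalue of each nonempty, relatively compact open set $\Omega$ satisfy
\begin{equation}\label{FK}
\lambda_1(\Omega)\ge c\,\mu(\Omega)^{-2/N}.
\end{equation}
It implies $p(x,x,t)\le Ct^{-N/2}$ for all $x\in M$, $t>0$ \cite[Corollary 14.23]{Gr}. Set $p_x:=p(x,\cdot,1/2)$, so that $\|p_x\|_2^2=p(x,x,1)\le C$. By the spectral theorem,
\begin{equation}\label{hk}
p(x,y,t)=\big(p_x,e^{(t-1)\Delta}p_y\big)_{L^2}\le\bar C\,e^{-\lambda_1(M)t}\qquad\text{for all } x,y\in M,\ t\ge1,
\end{equation}
for instance with $\bar C=Ce^{\lambda_1(M)}$.

\subsection{On the notion of solution}\label{sol}
As in \cite{GMP}, solutions are classical. Thus a \emph{solution} is a nonnegative function $u\in C^{2,1}(M\times(0,T))\cap C(M\times[0,T))$ that satisfies \eqref{P} pointwise and is bounded on $M\times[0,\tau]$ for each $\tau<T$. It is \emph{global} if $T=+\infty$, and \emph{maximal} if it has no extension to a longer time interval. It \emph{blows up in finite time} if $T<+\infty$ and $\|u(t)\|_\infty\to+\infty$ as $t\to T^-$.

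Since $u\ge0$ and $u_t\ge\Delta u$, the strong maximum principle \cite[Chapter 8]{Gr} shows that if $u(x_0,t_0)=0$ with $t_0>0$, then $u$ vanishes on $M\times(0,t_0]$. Hence
\begin{equation}\label{pos}
u_0\not\equiv0\quad\Longrightarrow\quad u>0\ \text{ in } M\times(0,T).
\end{equation}

We also recall the usual well-posedness theory, which underlies \cite{GMP} as well. Let $M$ be stochastically complete.

\smallskip
(A) \emph{If $f$ is globally Lipschitz, then the iterates}
\begin{equation}\label{picard}
v_0:=0,\qquad v_{n+1}(t):=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}f(v_n(s))\,ds
\end{equation}
\emph{converge to a global solution of \eqref{P}, and every solution is a restriction of this one.}

Indeed, if $L$ is the Lipschitz constant, then $\|v_{n+1}(t)-v_n(t)\|_\infty\le C_\tau(Lt)^n/n!$ for $t\le\tau$. The limit solves the integral equation, and it is classical by interior parabolic regularity \cite{LSU}. Conversely, by stochastic completeness every solution satisfies the integral equation (cf. \cite[Section 2]{BPT}), and Gronwall's lemma gives uniqueness.

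\smallskip
(B) \emph{If $f$ is locally Lipschitz, then \eqref{P} has a unique maximal solution, which either is global or blows up in finite time.}

To see this, apply (A) to the truncations $f_K(s):=f(\min\{s,K\})$. On a compact time interval, any two solutions solve the same truncated problem, so they agree. If $\|u_0\|_\infty\le K$, the solution with reaction $f_{K+1}$ is at most $K+t\sup f_{K+1}$. It therefore solves \eqref{P} for a positive time depending only on $K$ and $f$. Consequently, if $T<+\infty$ and $\|u(t_n)\|_\infty$ is bounded along some sequence $t_n\to T^-$, restarting from $u(t_n)$ with $n$ large extends $u$ past $T$.

\section{Statements of main results}\label{statements}

The first result is \cite[Theorem 3.1]{GMP}. We omit the assumptions, made there, that $M$ is complete and noncompact and that $\lambda_1(M)>0$.

\begin{theorem}\label{T1}
Let $M$ be stochastically complete and let $u_0\not\equiv0$. Suppose that $f\ge h$ for some increasing convex function $h$ on $[0,+\infty)$ with
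\begin{equation}\label{hyp}
h(0)=0,\qquad h'(0)>\lambda_1(M),\qquad\int_1^{+\infty}\frac{ds}{h(s)}<+\infty .
\end{equation}
Then the maximal solution of \eqref{P} blows up in finite time.
\end{theorem}

The second is \cite[Theorem 3.2]{GMP}, with the same explicit smallness condition. We do not need $f$ to be increasing.

\begin{theorem}\label{T2}
Let $M$ be stochastically complete, with $\lambda_1(M)>0$, and let \eqref{FK} hold. Suppose that $f(s)\le\alpha s$ on $[0,\delta]$, where $\delta>0$ and $0<\alpha\le\lambda_1(M)$. Let $\bar C$ be any constant for which \eqref{hk} holds. If
\begin{equation}\label{small}
\|u_0\|_\infty\le\delta e^{-\alpha},\qquad \bar C\,e^{-(\lambda_1(M)-\alpha)}\|u_0\|_1\le\delta,
\end{equation}
then \eqref{P} has a global solution, and $0\le u\le\delta$.
\end{theorem}

The choice $\alpha=\lambda_1(M)$, $\delta=\lambda_1(M)^{1/(p-1)}$ gives \cite[Corollary 3.3]{GMP}.

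\begin{corollary}
Let $M$ be as in Theorem \ref{T2} and $f(s)=s^p$, $p>1$. If $u_0$ is small enough in $L^1(M)\cap L^\infty(M)$, then \eqref{P} has a bounded global solution.
\end{corollary}

\begin{remark}
In Theorem \ref{T1}, stochastic completeness and boundedness of $u$ enter only through (B), which turns $T<+\infty$ into divergence of the norm. The proof that $T<+\infty$ is valid on any $M$ and for any positive classical supersolution, whatever its growth at infinity.
\end{remark}

\section{Finite time blow-up for all nontrivial data}\label{blowup}

\subsection{A key estimate}

\begin{lemma}\label{key}
Let $g\in C^1((0,+\infty))$ be positive, with $g'\ge\alpha>0$ and
\[
G(s):=\int_s^{+\infty}\frac{d\sigma}{g(\sigma)}<+\infty\qquad\text{for all } s>0.
\]
Let $u\in C^{2,1}(M\times(0,T))$ be positive and satisfy $u_t\ge\Delta u+g(u)$. Then, for every $\psi\in C_c^\infty(M)$,
\begin{equation}\label{est}
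\frac{d}{dt}\int_MG(u)\,\psi^2\,d\mu\le\frac1\alpha\int_M|\nabla\psi|^2\,d\mu-\int_M\psi^2\,d\mu\qquad\text{in }(0,T).
\end{equation}
In particular, if $\alpha>\lambda_1(M)$, then $T<+\infty$.
\end{lemma}

\begin{proof}
As $u>0$ and $\psi$ has compact support, we may differentiate under the integral sign and integrate by parts:
\[
\frac{d}{dt}\int_MG(u)\,\psi^2\,d\mu=-\int_M\frac{\psi^2}{g(u)}\,u_t\,d\mu\le\int_M\Big\langle\nabla\frac{\psi^2}{g(u)},\nabla u\Big\rangle\,d\mu-\int_M\psi^2\,d\mu .
\]
With $X:=\psi\nabla u/g(u)$ we have
\[
\Big\langle\nabla\frac{\psi^2}{g(u)},\nabla u\Big\rangle=2\langle\nabla\psi,X\rangle-g'(u)|X|^2\le2\langle\nabla\psi,X\rangle-\alpha|X|^2\le\frac{|\nabla\psi|^2}{\alpha},
\]
and \eqref{est} follows. If $\alpha>\lambda_1(M)$, then by \eqref{ray} we can choose $\psi$ so that the right-hand side of \eqref{est} is a negative constant. Since $\int_MG(u)\psi^2\,d\mu\ge0$, this forces $T<+\infty$.
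\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Let $\alpha:=h'(0)$. If $h$ were $C^1$ we could use the lemma with $g=h$. In general, set
\[
g(s):=\int_0^s\frac{h(\sigma)}{\sigma}\,d\sigma .
\]
Since $h$ is convex and $h(0)=0$, the integrand is continuous, nondecreasing and at least $\alpha$ on $(0,+\infty)$. Thus $g$ is $C^1$ and positive there, and
\[
g'\ge\alpha,\qquad h(s/2)\le g(s)\le h(s)\le f(s).
\]
By \eqref{hyp}, $1/g$ is integrable at infinity. The maximal solution $u$ satisfies $u_t\ge\Delta u+g(u)$, and it is positive by \eqref{pos}. Lemma \ref{key} gives $T<+\infty$, so $u$ blows up by (B).
\end{proof}

\section{Global existence}\label{existence}

\begin{proof}[Proof of Theorem \ref{T2}]
Following \cite{GMP}, let $\bar u(t):=e^{\alpha t}e^{t\Delta}u_0$. For $t\le1$ we have $\bar u\le e^\alpha\|u_0\|_\infty$. For $t\ge1$, \eqref{hk} gives $\bar u\le\bar Ce^{-(\lambda_1(M)-\alpha)t}\|u_0\|_1$. By \eqref{small} and $\alpha\le\lambda_1(M)$, it follows that $\bar u\le\delta$ at all times.

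The truncation $f_\delta(s)=f(\min\{s,\delta\})$ is globally Lipschitz, and $0\le f_\delta(s)\le\alpha s$ for all $s\ge0$. Let $v_n$ be the iterates \eqref{picard} for $f_\delta$. If $0\le v_n\le\bar u$, as is the case for $n=0$, then
\[
0\le v_{n+1}(t)\le\Big(1+\int_0^t\alpha e^{\alpha s}\,ds\Big)e^{t\Delta}u_0=\bar u(t).
\]
By (A), the limit $u$ of the $v_n$ is a global solution with reaction $f_\delta$, and $0\le u\le\bar u\le\delta$. Hence $f_\delta(u)=f(u)$, and $u$ solves \eqref{P}.
\end{proof}

\section{On blow-up without convexity}\label{nonconvex}

Lemma \ref{key} requires a lower bound on $g'$, but no monotonicity of $g'$. This leads to the following extension of Theorem \ref{T1}.

\begin{proposition}\label{P1}
Let $M$ be stochastically complete and let $u_0\not\equiv0$. Suppose that $f\ge h$, where $h$ is continuous and nondecreasing on $[0,+\infty)$, $1/h$ is integrable at infinity, and $h(s)\ge\beta s$ for all $s\ge0$ and some $\beta>\lambda_1(M)$. Then the maximal solution of \eqref{P} blows up in finite time.
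\end{proposition}

\begin{proof}
The mean $m(s):=s^{-1}\int_0^sh(\sigma)\,d\sigma$ is $C^1$ and nondecreasing on $(0,+\infty)$, and it satisfies $\frac12h(s/2)\le m(s)\le h(s)$. Fix $\alpha\in(\lambda_1(M),\beta)$ and set
\[
g(s):=\alpha s+\Big(1-\frac\alpha\beta\Big)m(s).
\]
Then $g'\ge\alpha$, $0<g\le h\le f$, and $1/g$ is integrable at infinity. We conclude by \eqref{pos}, Lemma \ref{key} and (B).
\end{proof}

The extension is strict. Let $\beta>\lambda_1(M)$ and $s_n:=e^{n^2}$ for $n\ge1$. Let $f$ be the continuous, piecewise affine function with nodes $0$, $s_n$, $s_n+1$ and values
\[
f(0)=0,\qquad f(s_n)=\beta n^2s_n,\qquad f(s_n+1)=f(s_{n+1}).
\]
It is locally Lipschitz and nondecreasing, it satisfies $f(s)\ge\beta s$, and
\[
\int_{s_n}^{s_{n+1}}\frac{ds}{f(s)}\le\frac1{f(s_n)}+\frac{s_{n+1}}{f(s_{n+1})}\le\frac2{\beta n^2}.
\]
So Proposition \ref{P1} applies with $h=f$. Now let $h\le f$ be convex, with $h(0)=0$ and $h'(0)>0$. For $0<s\le s_{n+1}$ we have $h(s)/s\le f(s_{n+1})/s_{n+1}=\beta(n+1)^2$, whence
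\[
\int_{s_1}^{+\infty}\frac{ds}{h(s)}\ge\sum_{n\ge1}\frac{\log(s_{n+1}/s_n)}{\beta(n+1)^2}=\sum_{n\ge1}\frac{2n+1}{\beta(n+1)^2}=+\infty .
\]
Therefore no convex minorant of $f$ satisfies \eqref{hyp}.

\begin{thebibliography}{99}

\bibitem{BPT} C. Bandle, M.A. Pozio, A. Tesei, \emph{The Fujita exponent for the Cauchy problem in the hyperbolic space}, J. Differential Equations \textbf{251} (2011), 2143--2163.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel, A. Ramiandrisoa, \emph{Blow up for $u_t-\Delta u=g(u)$ revisited}, Adv. Differential Equations \textbf{1} (1996), 73--90.

\bibitem{CM} X. Cabr\'e, Y. Martel, \emph{Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 973--978.

\bibitem{CFL} R. Castillo, R. Freire, M. Loayza, \emph{Global and nonglobal solutions for an abstract semilinear heat equation}, arXiv:2610.04550.

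\bibitem{CK} I. Chavel, L. Karp, \emph{Large time behavior of the heat kernel: the parabolic $\lambda$-potential alternative}, Comment. Math. Helv. \textbf{66} (1991), 541--556.

\bibitem{F} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

\bibitem{Gr} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Studies in Advanced Mathematics \textbf{47}, American Mathematical Society, 2009.

\bibitem{GMP} G. Grillo, G. Meglioli, F. Punzo, \emph{Blow-up versus global existence of solutions for reaction-diffusion equations on classes of Riemannian manifolds}, arXiv:2112.00125.

\bibitem{GMP2} G. Grillo, G. Meglioli, F. Punzo, \emph{Blow-up and global existence for semilinear parabolic equations on infinite graphs}, arXiv:2406.15069.

\bibitem{H} K. Hayakawa, \emph{On nonexistence of global solutions of some semilinear parabolic differential equations}, Proc. Japan Acad. \textbf{49} (1973), 503--505.

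\bibitem{K} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{KST} K. Kobayashi, T. Sirao, H. Tanaka, \emph{On the growing up problem for semilinear heat equations}, J. Math. Soc. Japan \textbf{29} (1977), 407--424.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Translations of Mathematical Monographs \textbf{23}, American Mathematical Society, 1968.

\bibitem{LSZ} D. Lenz, M. Schmidt, I. Zimmermann, \emph{Blow-up of nonnegative solutions of an abstract semilinear heat equation with convex source}, arXiv:2108.11291.

\bibitem{MP} G. Meglioli, F. Punzo, \emph{Semigroup criteria for blow-up and global existence of semilinear heat equations on metric measure spaces}, arXiv:2610.01588.

\bibitem{T} J. Tyagi, \emph{A nonlinear Picone's identity and its applications}, Appl. Math. Lett. \textbf{26} (2013), 624--626.

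\bibitem{W} F.B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

\end{thebibliography}

\end{document}
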